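\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Fn}{\operatorname{Fn}}

\begin{document}

\title{Where the Identities of the $\aleph_n$ Stabilize\\ When $2^{\aleph_0}>\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An identity is a finite pattern of equalities between colors. This paper concerns the patterns that cannot be avoided when the $r$-element subsets of $\aleph_n$ receive countably many colors and the continuum is large. We start with the definitions. Throughout, $1\le r<\omega$, and $\kappa,\lambda,\mu,\nu,\chi$ are infinite cardinals. An {\em $r$-coloring} is a function with domain $[B]^r$ for some set $B$, its {\em field}.

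\begin{defi}
An $r$-coloring $f$ {\em realizes} an $r$-coloring $g$ if there is an injection $k$ from the field of $g$ into the field of $f$ such that $g(v)=g(w)$ implies $f(k[v])=f(k[w])$. An {\em $r$-identity} is a class, under mutual realization, of $r$-colorings with finite fields. The set of $r$-identities realized by every $f:[\kappa]^r\to\chi$ is $\I^r(\kappa,\chi)$, and $\I^r(\kappa)=\I^r(\kappa,\omega)$.
\end{defi}

For distinct binary sequences $\eta,\xi$ of equal length, $\Delta(\eta,\xi)$ is the first place where they differ. For $n\le\omega$ and $w\in[{}^n2]^r$ write $w\rest j=\{\eta\rest j:\eta\in w\}$, and let $s^r_n(w)=w\rest j$ for the least $j$ with $|w\rest j|=r$. Let $\J^r$ be the set of identities realized by $s^r_\omega$, or equivalently by $s^r_n$ for some finite $n$. Since $s^r_\omega$ has countable range, $\I^r(\kappa)\subseteq\J^r$ for $\kappa\le2^{\aleph_0}$. We use the following theorem of Shelah \cite{Sh49}; see also \cite[\S7.1]{BL}.

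\begin{theo}[Shelah]\label{shelah}
Every $f:[\aleph_\omega]^r\to\omega$ realizes $s^r_n$ for all $n<\omega$.
\end{theo}

Thus if $2^{\aleph_0}>\aleph_\omega$, then $\I^r(\aleph_0)\subseteq\I^r(\aleph_1)\subseteq\dots\subseteq\I^r(\aleph_\omega)=\J^r$. Let $n_r$ be the least $n\le\omega$ with $\I^r(\aleph_n)=\I^r(\aleph_\omega)$.

Gilchrist and Shelah showed in \cite{GS1} that $n_2$ can exceed any given integer. In \cite{GS2} they obtained $n_2=2$ by adding random reals to a model of GCH. They conjectured there that the result extends to $r$-tuples, with $\aleph_r$ in place of $\aleph_2$, and that Cohen reals would serve as well. We prove both conjectures and determine all possible values of the sequence $\langle n_r:r\ge1\rangle$. Call $\langle\ell_r:r\ge1\rangle$ {\em admissible} if $\ell_1=1$ and, for each $r$, either $\ell_r<\ell_{r+1}\le\omega$ or $\ell_r=\ell_{r+1}=\omega$.

\begin{main}\leavevmode
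\begin{enumerate}
\item If $2^{\aleph_0}>\aleph_\omega$, then $\langle n_r:r\ge1\rangle$ is admissible. In particular $n_r\ge r$.
\item Assume GCH and let $\langle\ell_r:r\ge1\rangle$ be admissible. There is a forcing extension, preserving every $\aleph_n$, in which $2^{\aleph_0}>\aleph_\omega$ and, for every $r$,
$$\I^r(\aleph_n)\subsetneq\I^r(\aleph_{n+1})\ \text{ for all }n<\ell_r,\qquad \I^r(\aleph_{\ell_r})=\I^r(\aleph_\omega).$$
\item For the sequence $\ell_r=r$, one may take the extension by $\nu>\aleph_\omega$ Cohen reals, or the extension by $\nu>\aleph_\omega$ random reals.
\end{enumerate}
\end{main}

Part 3 settles the two conjectures, and part 1 shows that $\aleph_r$ cannot be lowered in any model with $2^{\aleph_0}>\aleph_\omega$. The proof also handles any number of colors.

\begin{theo}\label{colors}
After adding Cohen reals or random reals to a model of GCH, for all $r$ and all infinite $\chi$, the least $\kappa$ with $\J^r\subseteq\I^r(\kappa,\chi)$ is $\chi^{+r}$.
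\end{theo}

For pairs and Cohen reals we can also pass from finite patterns to countable ones.

\begin{theo}\label{ctble}
Let $\kappa=(2^{\aleph_0})^+$, and add any number of Cohen reals. In the extension, let $d:[\kappa]^2\to\omega$, let $\gamma<\omega_1$, and let $x_i$ $(i<\gamma)$ be distinct elements of ${}^\omega2$. There is an increasing sequence $\langle a_i:i<\gamma\rangle$ in $\kappa$ such that, for $i<j$, the color $d(a_i,a_j)$ depends only on $x_i\rest(\Delta(x_i,x_j)+1)$.
\end{theo}

Every $\lambda\le2^{\aleph_0}$ carries a coloring $\{i<j\}\mapsto x_i\rest(\Delta(x_i,x_j)+1)$. So after adding $\nu>\aleph_\omega$ Cohen reals to a model of CH, $\aleph_2$ and $\aleph_\omega$ have the same unavoidable countable patterns on pairs.

The upper bounds follow the plan of \cite{GS2}: a name for a coloring is stretched to $\aleph_\omega$, where Theorem \ref{shelah} applies. We carry this out with a topology on names, which treats all arities and both forcings together. The lower bounds use a simplified form of the forcing of \cite{GS1}, taken at uncountable cardinals (a possibility noted for a related forcing in \cite{Sh604}). A stepping-up lemma then converts uncountably many colors into higher arity. Two related results in these models are Shelah's theorem on Borel sets containing $\aleph_2$-squares \cite{Sh522}, and Lambie-Hanson's theorem that in the Cohen model $\aleph_r$ is the threshold for infinite monochromatic $r$-dimensional boxes \cite{LH}.

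\section{The Partial Orders}

We treat the two cases in parallel. {\em Small} means meager in the Cohen case and null in the random case. For an infinite set $E$, let $\PP_E$ be the algebra of Baire subsets of ${}^E2$ modulo small sets, and let $\dot z$ name the generic point of ${}^E2$. The following facts are standard; see \cite{Jech}. The forcing $\PP_E$ is c.c.c.\ and weakly homogeneous, and it forces $2^{\aleph_0}\ge|E|$. Let $\F$ be the set of Borel functions ${}^\omega2\to\chi$ with countable range. Every name for an element of $\chi$ is forced to equal $F(\dot z\circ\sigma)$ for some $F\in\F$ and some injection $\sigma:\omega\to E$.

We put a topology on $\F$. In the Cohen case it is generated by the sets
$$O(q,k)=\{F: F=k\text{ on a comeager subset of }[q]\},$$
where $k<\chi$, $q$ belongs to the set $\Fn(\omega,2)$ of finite partial functions, and $[q]$ is the basic open set given by $q$. In the random case it comes from the pseudometric assigning to $F,F'$ the measure of $\{x:F(x)\ne F'(x)\}$. For this pseudometric, the functions depending on finitely many coordinates are dense. In both cases $\F$ is first countable and has a base of size at most $\chi$.

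\begin{prop}\label{cont}
Let $F\in\F$, let $\tau_1,\dots,\tau_l:\omega\to E$ be injections, and let $k_1,\dots,k_l<\chi$. Suppose that $X=\{z\in{}^E2:F(z\circ\tau_i)=k_i\text{ for all }i\}$ is not small. Then there are $N<\omega$ and a neighborhood $U$ of $F$ with the following property. If $F_1,\dots,F_l\in U$, and $\sigma_1,\dots,\sigma_l:\omega\to\nu$ are injections with
$$\sigma_i(n)=\sigma_j(n')\iff\tau_i(n)=\tau_j(n')\qquad(i,j\le l;\ n,n'<N),$$
then $X'=\{z\in{}^\nu2:F_i(z\circ\sigma_i)=k_i\text{ for all }i\}$ is not small.
\end{prop}

\begin{proof}
In the Cohen case, choose $p\in\Fn(E,2)$ such that $X$ is comeager in $[p]$, and put $q_i=p\circ\tau_i$. By the Kuratowski--Ulam theorem, $F\in U=\bigcap_iO(q_i,k_i)$. Take $N$ with $\dom q_i\subseteq N$ for all $i$. Then $p'=\bigcup_iq_i\circ\sigma_i^{-1}$ is a function, and $X'$ is comeager in $[p']$.

In the random case, let $X$ have measure $\epsilon$, and let $U$ be the ball of radius $\epsilon/4l$ about $F$. Choose $N$ and $F^*\in U$ depending only on the first $N$ coordinates. Composition with an injection preserves measure. So replacing $F$ by $F^*$ in the definition of $X$ changes the measure by at most $\epsilon/4$. Replacing the $\tau_i$ by the $\sigma_i$ then leaves it unchanged, and replacing $F^*$ by the $F_i$ changes it by at most $\epsilon/2$.
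\end{proof}

\section{Two Combinatorial Statements}

The first statement gives a numerical measure of the identities of a cardinal. For $s\ge0$, an {\em $s$-comb} in ${}^n2$ is a sequence $(\eta_1,\dots,\eta_s,\xi,\xi')$ of distinct elements such that
$$\Delta(\eta_1,\xi)<\dots<\Delta(\eta_s,\xi)<\Delta(\xi,\xi').$$

\begin{defi}
An {\em $r$-labelling} of a set $X$ is a function $g$ with countable range, defined on the nonempty sequences from $X$ of length at most $r$. An {\em $n$-tree} for $g$ is an injection $\eta\mapsto\alpha_\eta$ of ${}^n2$ into $X$ such that
$$g(\alpha_{\eta_1},\dots,\alpha_{\eta_s},\alpha_\xi)=g(\alpha_{\eta_1},\dots,\alpha_{\eta_s},\alpha_{\xi'})$$
for every $s$-comb with $s<r$. Let $h_r(\kappa)\le\omega$ be the supremum of the $n$ such that every $r$-labelling of $\kappa$ has an $n$-tree.
\end{defi}

An $(n+1)$-tree restricts to an $n$-tree. The number $h_r(\kappa)$ is nondecreasing in $\kappa$ and nonincreasing in $r$. The labelling $g(x)=x$ shows that $h_1(\aleph_0)=0$.

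The second statement concerns colorings of pairs with $\mu$ colors. For $1\le m<\omega$, an {\em $m$-system} on $\lambda$ consists of sets $D(\bar a)$, for certain sequences $\bar a$ of length at most $m$, obtained as follows. Put $D(\emptyset)=\lambda$. If $D(\bar a)$ is defined and $\bar a$ has length less than $m$, the system specifies a linear order $<_{\bar a}$ of $D(\bar a)$, and
$$D(\bar a\cat a)=\{b\in D(\bar a):b<_{\bar a}a\}\qquad\text{for }a\in D(\bar a).$$

\begin{defi}
Given an $m$-system and a $2$-coloring $c$, a {\em bad configuration} is a sequence $(a_0,\dots,a_{m-1},b,b')$ from the field of $c$ such that $b,b'$ are distinct elements of $D(a_0,\dots,a_{m-1})$ and, for each $i<m$, the function $c(a_i,\cdot)$ is constant on $\{a_{i+1},\dots,a_{m-1},b,b'\}$. We say that $[\mu,m]$ {\em holds} if there are an $m$-system on $\mu^{+m}$ and a coloring $c:[\mu^{+m}]^2\to\mu$ with no bad configuration.
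\end{defi}

The statement $[\mu,m]$ persists in cardinal-preserving extensions. The statement $[\mu,1]$ always holds: use the usual order on $\mu^+$, and let $c(a,\cdot)$ be injective below $a$.

\section{Proof of the Main Theorem}

We state five lemmas, derive the theorem from them, and then prove them in order.

\begin{lemm}\label{upper}
If $\kappa\to(\omega)^r_\chi$, then $\PP_\nu$ forces $\J^r\subseteq\I^r(\kappa,\chi)$, in both the Cohen and the random case.
\end{lemm}

\begin{lemm}\label{down}
If $\J^{r+1}\subseteq\I^{r+1}(\kappa^+,\chi)$, then $\J^r\subseteq\I^r(\kappa,\chi)$.
\end{lemm}

\begin{lemm}\label{strict}
If $\kappa^+\le2^{\aleph_0}$ and $h_r(\kappa)<\omega$, then $\I^r(\kappa)\subsetneq\I^r(\kappa^+)$.
\end{lemm}

\begin{lemm}\label{up}
If $h_r(\mu)<\omega$ and $[\mu,m]$ holds, then $h_{r+1}(\mu^{+m})<\omega$.
\end{lemm}

\begin{lemm}\label{prep}
Assume GCH and let $\langle\ell_r:r\ge1\rangle$ be admissible. There is a forcing extension, preserving every $\aleph_n$, in which the following hold whenever $\ell_r<\omega$:
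\begin{enumerate}
\item[(a)] $\aleph_{\ell_r}\to(\omega)^r_\omega$;
\item[(b)] $[\aleph_{\ell_r-1},m]$, for all finite $m\ge1$ with $\ell_r+m\le\ell_{r+1}$.
\end{enumerate}
\end{lemm}

For part 1, an injective coloring of $[\omega]^r$ shows that $n_r\ne0$. The pigeonhole principle gives $n_1=1$. If $n_{r+1}$ is finite, then $n_r<n_{r+1}$ by Lemma \ref{down}.

For part 2, pass to the model of Lemma \ref{prep} and add $\nu>\aleph_\omega$ Cohen or random reals. By (a) and Lemma \ref{upper}, $\I^r(\aleph_{\ell_r})=\J^r=\I^r(\aleph_\omega)$ for finite $\ell_r$. By Lemma \ref{strict}, it remains to check in the final model that
$$h_r(\aleph_n)<\omega\qquad\text{for all }n<\ell_r.$$
This holds for $r=1$. Suppose it holds for $r$. If $\ell_r=\omega$, use $h_{r+1}\le h_r$. Otherwise apply (b) and Lemma \ref{up} with $\mu=\aleph_{\ell_r-1}$. This gives $h_{r+1}(\aleph_n)<\omega$ for $\ell_r\le n<\ell_{r+1}$, and hence for smaller $n$ too.

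For part 3, recall the Erd\H os--Rado theorem $\beth_{r-1}(\chi)^+\to(\chi^+)^r_\chi$. When $\ell_r=r$, it shows that a model of GCH already satisfies (a), while (b) only asks for $[\aleph_{r-1},1]$. So no preparation is needed.

Theorem \ref{colors} follows in the same way. The Erd\H os--Rado theorem and Lemma \ref{upper} give $\J^r\subseteq\I^r(\chi^{+r},\chi)$. Since $\J^1\not\subseteq\I^1(\chi,\chi)$, Lemma \ref{down} gives $\J^r\not\subseteq\I^r(\chi^{+(r-1)},\chi)$.

\subsection{Proof of the first lemma}

Suppose the lemma fails. By homogeneity there are $I\in\J^r$ and a name $\dot d$ such that every condition forces that $\dot d:[\kappa]^r\to\chi$ does not realize $I$. For $w\in[\kappa]^r$ write $\dot d(w)=F_w(\dot z\circ\sigma_w)$, with $F_w\in\F$ and $\sigma_w:\omega\to\nu$ injective.

Fix a base for $\F$ of size at most $\chi$. Call $U\subseteq\F$ {\em large} if there is an infinite $H\subseteq\kappa$ with $F_w\in U$ for all $w\in[H]^r$. Some $F\in\F$ has only large neighborhoods. Otherwise we could color each $w$ by a basic neighborhood of $F_w$ that is not large, and an infinite homogeneous set would give a contradiction. Fix such an $F$ and a decreasing neighborhood base $\langle U_N:N<\omega\rangle$ at $F$. Let $H_N$ witness that $U_N$ is large.

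The {\em position} of two $r$-sets of ordinals $w,w'$ is the isomorphism type of $(w\cup w',<,w,w')$. There are finitely many positions. By Ramsey's theorem we can shrink $H_N$, keeping it infinite, so that for $n,n'<N$ and $w,w'\in[H_N]^r$ the truth value of
$$\sigma_w(n)=\sigma_{w'}(n')$$
depends only on $n$, $n'$ and the position of $w,w'$. By diagonalization there is an infinite $T\subseteq\omega$ such that, for each $n,n'$ and each position, this truth value is constant for all large $N\in T$.

For $w,w'\in[\aleph_\omega]^r$ put $(w,n)\approx(w',n')$ if the eventual value for $n$, $n'$ and the position of $w,w'$ is ``true''. Any three $r$-sets can be copied together into $H_N$ by an increasing map, so $\approx$ is an equivalence relation. Let $E$ be the set of its classes, and let $\tau_w(n)$ be the class of $(w,n)$. Each $\tau_w:\omega\to E$ is injective, because the maps $\sigma_v$ are.

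Now force with $\PP_E$. The cardinal $\aleph_\omega$ is preserved, and $w\mapsto F(\dot z\circ\tau_w)$ colors $[\aleph_\omega]^r$ with countably many colors. By Theorem \ref{shelah}, applied in the extension, this coloring realizes $I$. So there are a finite $A\subseteq\aleph_\omega$ and a coloring $k:[A]^r\to\chi$ realizing $I$ such that
$$\{z\in{}^E2:F(z\circ\tau_w)=k(w)\text{ for all }w\in[A]^r\}$$
is not small. Let $N$ and $U$ be given by Proposition \ref{cont}. Choose $N'\in T$ so large that $N'\ge N$, $U_{N'}\subseteq U$, and the truth values for $n,n'<N$ have reached their eventual values. Let $e:A\to H_{N'}$ be increasing. By Proposition \ref{cont},
$$\{z\in{}^\nu2:F_{e[w]}(z\circ\sigma_{e[w]})=k(w)\text{ for all }w\in[A]^r\}$$
is not small. This condition forces $\dot d$ to realize $I$, a contradiction. \qed

\subsection{Proof of the second lemma}

Let $f:[\kappa]^r\to\chi$ and $n<\omega$. For $\beta<\kappa^+$ fix an injection $e_\beta:\beta\to\kappa$, and put $d(v\cup\{\beta\})=f(e_\beta[v])$ for $v\in[\beta]^r$. Let $\eta\mapsto\alpha_\eta$ witness that $d$ realizes $s^{r+1}_{n+1}$. Let $\beta=\alpha_\zeta$ be the largest of these ordinals, and let $i=1-\zeta(0)$.

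Suppose that $v,w\in[{}^n2]^r$ have the same $s^r_n$-color. Then $\{\zeta\}\cup\{i\cat\eta:\eta\in v\}$ and $\{\zeta\}\cup\{i\cat\eta:\eta\in w\}$ have the same $s^{r+1}_{n+1}$-color. Hence $\eta\mapsto e_\beta(\alpha_{i\cat\eta})$ witnesses that $f$ realizes $s^r_n$. \qed

\subsection{Proof of the third lemma}

The first proposition adapts the end-homogeneous amalgamation of \cite[\S5]{GS1} to labellings.

\begin{prop}\label{growth}
If $h_r(\kappa)\ge n$, then $h_r(\kappa^+)\ge n+1$.
\end{prop}

\begin{proof}
Let $g$ be an $r$-labelling of $\kappa^+$. Passing to a subset of size $\kappa^+$, we may assume that $g$ is constant on sequences of length one. For $\kappa\le\beta<\kappa^+$ define a labelling of $\kappa$ by $g_\beta(\bar a)=(g(\bar a),g(\beta\cat\bar a))$, omitting the second entry when $\bar a$ has length $r$. Each $g_\beta$ has an $n$-tree, and there are only $\kappa$ candidates. So a single $\langle\alpha_{0\cat\eta}:\eta\in{}^n2\rangle$ is an $n$-tree for all $g_\beta$ with $\beta$ in some set $Y$ of size $\kappa^+$. Label $Y$ by
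$$g'(\bar a)=\bigl(g(\bar a),\langle g(\alpha_{0\cat\eta}\cat\bar a):\eta\in{}^n2\rangle\bigr),$$
with the same convention. Let $\langle\alpha_{1\cat\eta}:\eta\in{}^n2\rangle$ be an $n$-tree for $g'$.

Consider an $s$-comb in ${}^{n+1}2$ with $s<r$. For $s=0$ the required equation holds by our first assumption. For $s\ge1$, all entries except possibly $\eta_1$ have the same first digit. If $\eta_1$ shares this digit, the equation comes from the first entry of a $g_\beta$ or of $g'$. Otherwise it comes from the second entry of $g_{\alpha_{\eta_1}}$ or of $g'$, applied to the remaining $(s-1)$-comb.
\end{proof}

\begin{prop}\label{coding}
For all $r$ and $n$ there is an $r$-identity $K^r_n$ such that, for $\kappa\le2^{\aleph_0}$, we have $K^r_n\in\I^r(\kappa)$ if and only if $h_r(\kappa)\ge n$.
\end{prop}

\begin{proof}
The field of $K^r_n$ consists of ${}^n2$ and new points $z_1,\dots,z_{r-1}$. Its color classes are generated by the following requirements. For each $s$-comb with $s<r$, the sets $u\cup\{\xi\}$ and $u\cup\{\xi'\}$ have the same color, where $u=\{z_1,\dots,z_{r-1-s},\eta_1,\dots,\eta_s\}$.

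Suppose $h_r(\kappa)\ge n$ and $f:[\kappa]^r\to\omega$. Regard the $z_i$ as distinct points of $\kappa$. Label the injective sequences of other points by
$$g(a_1,\dots,a_{s+1})=f(\{z_1,\dots,z_{r-1-s},a_1,\dots,a_{s+1}\}),$$
and the remaining sequences by $0$. An $n$-tree for $g$ shows that $f$ realizes $K^r_n$.

Conversely, suppose $K^r_n\in\I^r(\kappa)$, and let $g$ be an $r$-labelling of $\kappa$. Fix distinct $x_a\in{}^\omega2$ for $a<\kappa$. For $w\in[\kappa]^r$ let $j$ be least such that the $x_a\rest j$ $(a\in w)$ are distinct. Let $f(w)$ be the finite function
$$(x_{a_1}\rest j,\dots,x_{a_l}\rest j)\longmapsto g(a_1,\dots,a_l)\qquad(1\le l\le r;\ a_1,\dots,a_l\in w).$$
Then $f$ has countable range, so it realizes $K^r_n$. If $f(u\cup\{a\})=f(u\cup\{a'\})$, then the two sets have the same $j$, and $x_a\rest j=x_{a'}\rest j$. Hence $g(\bar b\cat a)=g(\bar b\cat a')$ for every sequence $\bar b$ from $u$ of length less than $r$. So a realization of $K^r_n$ restricts to an $n$-tree for $g$.
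\end{proof}

For $n=h_r(\kappa)+1$, the two propositions give $K^r_n\in\I^r(\kappa^+)\setminus\I^r(\kappa)$. This proves Lemma \ref{strict}. \qed

\subsection{Proof of the fourth lemma}

Let $c$ and an $m$-system witness $[\mu,m]$, and set $c(a,a)=0$. Let $g$ be an $r$-labelling of $\mu$ with no $n$-tree, where $n\ge1$. If $r=1$, the hypothesis forces $\mu=\omega$, and we take $g(x)=x$ and $n=1$. Define an $(r+1)$-labelling $d$ of $\mu^{+m}$ to be $0$ on sequences of length one, and for $1\le l\le r$ put
$$d(a,b_1,\dots,b_l)=\Bigl(g\bigl(c(a,b_1),\dots,c(a,b_l)\bigr),\ \{(i,j):c(a,b_i)=c(a,b_j)\}\Bigr).$$
Let $L=mn+1$. We suppose that $\langle\alpha_\xi:\xi\in{}^L2\rangle$ is an $L$-tree for $d$, and find a bad configuration. Write $[t]$ for the set of $\xi\in{}^L2$ extending $t$.

\medskip\noindent{\bf Claim.} {\em If $\zeta\in{}^L2\setminus[t]$ and $|t|+n\le L$, then there is $u\supseteq t$ with $|u|<|t|+n$ such that $y_\xi=c(\alpha_\zeta,\alpha_\xi)$ is constant for $\xi\in[u]$.}

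\medskip
For $r=1$ take $u=t$, since $(\zeta,\xi,\xi')$ is a $1$-comb for distinct $\xi,\xi'\in[t]$. Let $r\ge2$, and let $u\supseteq t$ have length less than $L$. If $\xi$ lies in one of $[u\cat0],[u\cat1]$ and $\xi'\ne\xi''$ lie in the other, then $(\zeta,\xi,\xi',\xi'')$ is a $2$-comb. By the second entry of $d$, we have $y_\xi=y_{\xi'}$ if and only if $y_\xi=y_{\xi''}$. It follows that either $y$ is constant on $[u]$, or its values on $[u\cat0]$ are disjoint from its values on $[u\cat1]$.

If the claim fails, the second alternative holds for all $u\supseteq t$ with $|u|<|t|+n$. Choose $\xi(\eta)\in[t\cat\eta]$ for each $\eta\in{}^n2$. Then $\eta\mapsto y_{\xi(\eta)}$ is injective. The image of an $s$-comb under $\eta\mapsto\xi(\eta)$, with $\zeta$ placed in front, is an $(s+1)$-comb. So the first entry of $d$ shows that $\eta\mapsto y_{\xi(\eta)}$ is an $n$-tree for $g$. This contradiction proves the claim.

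\medskip
We now choose $t_0\subseteq\dots\subseteq t_m$ and $a_0,\dots,a_{m-1}$ so that $|t_i|\le in$ and $\alpha_\xi\in D(a_0,\dots,a_{i-1})$ for all $\xi\in[t_i]$. Start with $t_0=\emptyset$. Given $t_i$ with $i<m$, let $a_i=\alpha_\zeta$ be the largest of the $\alpha_\xi$, $\xi\in[t_i]$, in the order of $D(a_0,\dots,a_{i-1})$. Let $t$ be the immediate successor of $t_i$ with $\zeta\notin[t]$, and let $t_{i+1}$ be the node $u$ given by the claim.

Since $|t_m|<L$, there are distinct $b,b'$ indexed by $[t_m]$. For each $i$, the points $a_{i+1},\dots,a_{m-1},b,b'$ are indexed by $[t_{i+1}]$, where $c(a_i,\cdot)$ is constant. So $(a_0,\dots,a_{m-1},b,b')$ is a bad configuration, contrary to the choice of $c$. \qed

\subsection{Proof of the fifth lemma}

Let $\mu=\mu^{<\mu}$ be regular and let $\mu<\lambda\le\mu^{+\omega}$. For each finite $m\ge1$ with $\mu^{+m}\le\lambda$, fix an $m$-system $D_m$ on $\mu^{+m}$ in which each order $<_{\bar a}$ has type $|D_m(\bar a)|$. By induction, $|D_m(\bar a)|\le\mu^{+(m-i)}$ when $\bar a$ has length $i$. For $R\subseteq\lambda$ let $R^*$ be the union, over all these $m$, of the sets $D_m(\bar a)$ with $\bar a\in{}^mR$. Then $\emptyset^*=\emptyset$, and $|R^*|\le\mu$ whenever $|R|<\mu$.

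Let $\QQ(\mu,\lambda)$ consist of the pairs $p=(u_p,c_p)$ such that $u_p\in[\lambda]^{<\mu}$ and $c_p:[u_p]^2\to\mu$ has no bad configuration for any $D_m$. The order is extension.

\begin{prop}\label{poset}
$\QQ(\mu,\lambda)$ is ${<}\mu$-closed and $\mu^+$-c.c. It adds a coloring $[\lambda]^2\to\mu$ with no bad configuration for any $D_m$.
\end{prop}

\begin{proof}
Closure holds because bad configurations are finite. We show that $p$ and $q$ are compatible if they agree on $R=u_p\cap u_q$ and $u_p\setminus R$ is disjoint from $R^*$. Call an edge joining $u_p\setminus R$ to $u_q\setminus R$ a {\em cross edge}. Give the cross edges pairwise distinct colors that occur in neither $c_p$ nor $c_q$.

A bad configuration $(\bar a,b,b')$ for the resulting coloring lies in neither $u_p$ nor $u_q$, so it contains a cross edge. Each of its edges other than $\{b,b'\}$ shares its color with another edge. So $\{b,b'\}$ is its only cross edge. It follows that every $a_i$ lies in $R$, and hence $b,b'\in R^*$. But one of $b,b'$ lies in $u_p\setminus R$, a contradiction.

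Taking $R=\emptyset$ shows that any point can be added to the domain of a condition. Given $\mu^+$ conditions, we may assume that their domains form a $\Delta$-system with root $R$ and that they agree on $R$. At most $\mu$ of them meet $R^*\setminus R$, and any two of the others are compatible.
\end{proof}

Now let $S=\{r:\ell_r<\omega\}$. Put $\mu_r=\aleph_{\ell_r-1}$ for $r\in S$, and $\mu_r=\aleph_\omega$ otherwise. Force with the full-support product $\QQ$ of the posets $\QQ_r=\QQ(\mu_r,\mu_{r+1})$, $r\in S$.

Fix $r\in S$ and write $\QQ=\QQ^{\le r}\times\QQ^{>r}$. By GCH the product of the factors before $\QQ_r$ has size at most $\mu_r$, so $\QQ^{\le r}$ is $\mu_r^+$-c.c. The factor $\QQ^{>r}$ is ${<}\mu_{r+1}$-closed. By Easton's lemma \cite[Lemma 15.19]{Jech}, if $\mu_r\le\kappa<\mu_{r+1}$, then every $\kappa$-sequence of ordinals in the extension belongs to the extension by $\QQ^{\le r}$. Hence $\kappa^+$ is preserved. These intervals cover all the $\aleph_n$, so every $\aleph_n$ is preserved. Proposition \ref{poset} now gives (b).

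If $r+1\in S$, then $|\QQ^{\le r}|\le\mu_{r+1}$. So there are at most $\mu_{r+1}^{\mu_r}=\mu_{r+1}$ nice $\QQ^{\le r}$-names for subsets of $\mu_r$, and $2^{\mu_r}\le\mu_{r+1}$ in the extension. By induction, $\beth_{r-1}\le\mu_r$ there for all $r\in S$. The Erd\H os--Rado theorem gives (a). This proves Lemma \ref{prep} and the Main Theorem. \qed

\section{Countable Identities}

We prove Theorem \ref{ctble}. Let $G\subseteq\Fn(\nu,2)$ be generic over $V$, let $z=\bigcup G$, and let $\dot d$ name $d$. Fix a large regular $\theta$.

\subsection{Simplifying the name}

The first step is a form of the double $\Delta$-system argument of Todor\v cevi\'c \cite{Tod}; see also \cite{LH}. Work in $V$. For $\alpha<\beta<\kappa$ choose a countable $S_{\alpha\beta}\subseteq\nu$ such that densely many $p\in\Fn(S_{\alpha\beta},2)$ decide $\dot d(\alpha,\beta)$. Let $A_{\alpha\beta}$ be the set of pairs $(p,k)$ where $p$ is such a condition and $k$ is the value it decides. Take $M\prec H(\theta)$ of size $2^{\aleph_0}$, closed under $\omega$-sequences and containing these data. Let $\delta=M\cap\kappa\in\kappa$.

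We choose increasing $\alpha_\xi<\delta$ for $\xi<\omega_1$. At stage $\xi$ split $\bigcup_{\zeta<\xi}S_{\alpha_\zeta\delta}$ into its part $R_\xi$ inside $M$ and its part $Z_\xi$ outside $M$. Choose $\alpha_\xi$ and an injection $\pi_\xi:Z_\xi\to\nu\cap M$ such that
\begin{itemize}
\item the range of $\pi_\xi$ is disjoint from $R_\xi$ and from the earlier ranges;
\item $\pi_\xi\cup\mathrm{id}_{R_\xi}$ carries $A_{\alpha_\zeta\delta}$ onto $A_{\alpha_\zeta\alpha_\xi}$ for all $\zeta<\xi$.
\end{itemize}
To see that this is possible, rename $Z_\xi$ by a countable set in $M$. The two requirements then have all their parameters in $M$. They are met by $\delta$ and the inverse of the renaming, so by elementarity they can be met in $M$. From now on we identify $\alpha_\xi$ with $\xi$, and put $Z=\bigcup_{\xi<\omega_1}Z_\xi$.

In $V[G]$ let $y_\beta=z\circ\pi_\beta$. For $q\in\Fn(Z_{\alpha+1},2)$ put $\Phi_\alpha(q)=k$ if $(p\cup q\rest S_{\alpha\delta},k)\in A_{\alpha\delta}$ for some finite $p\subseteq z\rest M$. By genericity, $\dom\Phi_\alpha$ is dense in $\Fn(Z_{\alpha+1},2)$. By the choice of $\pi_\beta$,
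\begin{equation}\label{decide}
\alpha<\beta,\quad q\in\dom\Phi_\alpha,\quad q\subseteq y_\beta\quad\Longrightarrow\quad d(\alpha,\beta)=\Phi_\alpha(q).
\end{equation}

In $V$ choose countable $N_i\prec H(\theta)$ for $i\le\gamma$, containing the objects above, with $N_i\in N_j$ for $i<j$. By the c.c.c., $N_i[G]$ is elementary in $H(\theta)^{V[G]}$ and $N_i[G]\cap V=N_i$. Put $N=N_0[G]$ and $B_i=\omega_1\cap(N_{i+1}\setminus N_i)$. We use genericity in the following form.

\begin{itemize}
\item[$(*)$] If $\beta_1,\dots,\beta_n\in\omega_1\setminus N_i$ are distinct and $\mathcal D\in N_i[G]$ is dense in $\Fn(Z,2)^n$, then some $(q_1,\dots,q_n)\in\mathcal D\cap N_i$ has $q_j\subseteq y_{\beta_j}$ for all $j$.
\end{itemize}

Indeed, $\mathcal D\cap N_i$ is dense in $\Fn(Z\cap N_i,2)^n$ and belongs to $V[z\rest N_i]$. The maps $\pi_{\beta_j}$ are defined on $Z\cap N_i$ and have disjoint ranges. These ranges miss $N_i$, since $\beta_j$ is definable from any point of its range. So $(*)$ follows from the product lemma.

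\subsection{Duplicating a point}

Work in $V[G]$. A {\em rule} on $U\subseteq\omega_1$ is a function $q$ on $U$, with a {\em root} $\rho$ and a {\em value} $k$, such that $\rho\subseteq q(\alpha)$ and $\Phi_\alpha(q(\alpha))=k$ for all $\alpha\in U$. Its {\em petal} at $\alpha$ is $\dom(q(\alpha)\setminus\rho)$. The rule is {\em disjoint} if its petals are pairwise disjoint. For a disjoint rule in $N$, the petal at any $\alpha\notin N$ misses $N$, since $\alpha$ is definable from any point of it.

An {\em approximation} on a finite nonempty $A\subseteq\gamma$ consists of points $a_i\in B_i$ and sets $U_i\in N$ with $a_i\in U_i$, for $i\in A$, together with rules $q_{ij}\in N$ on $U_i$, for distinct $i,j\in A$. Writing $\rho_{ij}$ and $k_{ij}$ for the roots and values, we require:
\begin{enumerate}
\item[C1.] the petal of $q_{ij}$ at $a_i$ misses $N$;
\item[C2.] $\rho_{ij}\subseteq y_\beta$ for all $\beta\in U_j$;
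\item[C3.] for each $j$, the conditions $q_{ij}(a_i)$, $i\ne j$, are pairwise compatible;
\item[C4.] if $i<j$, then $q_{ij}(a_i)\subseteq y_{a_j}$.
\end{enumerate}
By (\ref{decide}) and C4, $d(a_i,a_j)=k_{ij}$ for $i<j$.

\begin{lemm}\label{dup}
Given an approximation on $A$, an index $j\in A$ and an index $l\in\gamma\setminus A$, there is an approximation on $A\cup\{l\}$ that keeps the old points and values and has $k_{il}=k_{ij}$ and $k_{li}=k_{ji}$ for all $i\in A\setminus\{j\}$.
\end{lemm}

\begin{proof}
Write $a=a_j$. For $i\in A\setminus\{j\}$ we take $q_{il}=q_{ij}$, and $q_{li}$ will be a restriction of $q_{ji}$. It remains to choose $q_{lj}$, $q_{jl}$, $U_l$ and $a_l$, and to shrink $U_j$.

{\em The rule $q_{lj}$.} In $N$ take a maximal $U'\subseteq U_j$ on which all the rules $q_{ji}$ are disjoint. It is uncountable. Otherwise it and its petals would be contained in $N$, and by C1 we could add $a$. The roots of disjoint rules on uncountable subsets of $U'$ are dense in $\Fn(Z,2)$: extend a given condition into $\dom\Phi_\alpha$ for each large $\alpha\in U'$, and apply the $\Delta$-system lemma. By $(*)$ and elementarity, $N$ contains a disjoint rule $q_{lj}$, on an uncountable $U''\subseteq U'$, whose root $\rho_{lj}$ is contained in $y_a$.

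{\em The rule $q_{jl}$.} For $\sigma\in\Fn(Z,2)$ let $U''(\sigma)=\{\beta\in U'':\sigma\subseteq y_\beta\}$. Densely many $\sigma$ have the property that either $U''(\sigma)$ is countable, or $U''(\sigma')$ is uncountable for all $\sigma'\supseteq\sigma$. Take any $\beta\in U''\setminus N$, and use $(*)$ to find such a $\sigma\in N$ with $\sigma\subseteq y_\beta$. The second alternative holds, because $U''(\sigma)\in N$ has an element outside $N$.

By C1--C3, $e=\sigma\cup\bigcup_{i\in A\setminus\{j\}}q_{ij}(a_i)$ is a function. Choose $q\in\dom\Phi_a$ compatible with $e$, and put $\rho_{jl}=q\cap N$ and $k_{jl}=\Phi_a(q)$. Fix in $N$ a sequence of enumerations of the countable sets $\dom\Phi_\alpha$. If $q$ is the $n$th element of $\dom\Phi_a$, let $q_{jl}(\alpha)$ be the $n$th element of $\dom\Phi_\alpha$. Shrink $U_j$ to the set of its elements $\alpha$ satisfying
$$\rho_{jl}\subseteq q_{jl}(\alpha),\qquad\Phi_\alpha(q_{jl}(\alpha))=k_{jl},\qquad\rho_{lj}\subseteq y_\alpha.$$
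This set belongs to $N$ and contains $a$. Put $U_l=U''(\rho_{jl})$, and restrict the rules to the new sets. Now C2 holds throughout, C1 holds at the old points, and C3 holds for the index $l$.

{\em The point $a_l$.} Let
$$e'=\sigma\cup\rho_{jl}\cup\bigcup\{q_{il}(a_i):i\in A,\ i<l\}.$$
This is a condition in $N_l$ extending $\sigma$. So $U''(e')$ is an uncountable subset of $U_l$ belonging to $N_l[G]$. Remove from it all elements of $N_l$. Remove also those $\beta\in N_{l+1}$ for which the petal of some $q_{li}$ at $\beta$ meets the domain of some $q_{i'i}(a_{i'})$, where $i,i'\in A$ are distinct. There are only finitely many such $\beta$, as the rules $q_{li}$ are disjoint. What remains is an infinite set $W\in N_{l+1}[G]$.

Consider the tuples $\langle p_i:i\in A,\ i>l\rangle$ from $\Fn(Z,2)$ for which some $\beta\in W$ satisfies $q_{li}(\beta)\setminus\rho_{li}\subseteq p_i$ for all these $i$. By disjointness they form a dense set, and this set belongs to $N_{l+1}[G]$. The points $a_i$ with $i>l$ lie outside $N_{l+1}$. So $(*)$, elementarity and C2 give $a_l\in W\cap N_{l+1}\subseteq B_l$ with $q_{li}(a_l)\subseteq y_{a_i}$ for all $i\in A$ above $l$. Together with $e'\subseteq y_{a_l}$, this gives C4. Disjointness gives C1 at $a_l$.

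Finally we check C3 for $i\in A$. The root of $q_{li}(a_l)$ is compatible with the other roots $\rho_{i'i}$ by C2, and it misses their petals by C1. The petal of $q_{li}$ at $a_l$ misses the domains of the conditions $q_{i'i}(a_{i'})$ by the definition of $W$.
\end{proof}

To finish, list $\gamma$ in order type at most $\omega$. Let $A_n$ consist of the indices $i$ that come first in this list among those with the same $x_i\rest n$. The sets $A_n$ are finite and increase to $\gamma$. The singleton $A_0$ carries an approximation, with $U_i=\omega_1$. To pass from $A_n$ to $A_{n+1}$, add the new indices $l$ one at a time by Lemma \ref{dup}, taking for $j$ the element of $A_n$ with $x_j\rest n=x_l\rest n$.

By induction along this construction, if $\Delta(x_i,x_{i'})=n$, then $k_{ii'}=k_{jj'}$, where $j,j'$ are the elements of $A_{n+1}$ with $x_j\rest(n+1)=x_i\rest(n+1)$ and $x_{j'}\rest(n+1)=x_{i'}\rest(n+1)$. Both $j$ and $j'$ are determined by $x_i\rest(n+1)$. The $a_i$ increase with $i$, so Theorem \ref{ctble} is proved. \qed

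\medskip

If at least $\kappa$ Cohen reals are added, Theorem \ref{ctble} fails for $\gamma=\omega_1$. A sequence of that length would give a countably infinite $A$ and an uncountable $B$ above it with $d$ constant on $A\times B$. For the Cohen generic $d:[\kappa]^2\to2$ this is impossible, since $d(\cdot,\beta)$ is generic over $V[A]$ for all but countably many $\beta$.

Two questions remain. The first is whether $2^{\aleph_0}>\aleph_\omega$ alone implies $\I^r(\aleph_n)\subsetneq\I^r(\aleph_{n+1})$ for all $n<n_r$. For $r=2$ it does, as is implicit in \cite[\S5]{GS1}. An $m$-tree for $(a,b)\mapsto f(\{a,b\})$ witnesses that $f$ realizes $s^2_m$, so $h_2(\aleph_n)<\omega$ for $n<n_2$, and Lemma \ref{strict} applies. The Main Theorem therefore lists every possible pattern of equalities among the sets $\I^2(\aleph_n)$ when $2^{\aleph_0}>\aleph_\omega$. For $r\ge3$ we have proved strict growth only in the models constructed here. The second question is whether Theorem \ref{ctble} holds for random reals, or for $r$-tuples at $\aleph_r$.

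\end{document}
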